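\documentclass[pra,onecolumn,aps,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Multi-vortex Bose-Einstein condensate with Gaussian interaction:\\ merging of any number of vortex cores and the critical interaction range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present an analytical study of $N$ bosons in a rotating two-dimensional harmonic trap, with a repulsive Gaussian interaction of range $\sigma$ and strength $U_0$. Exact diagonalization for $N\le24$ has shown that the cores of the two-vortex state merge as $\sigma$ grows, while no merging was seen for three or more vortices. We prove that any number $m$ of cores merge, at any coupling $g=(N-1)U_0/2\pi$ and with all Landau levels included. It is shown that (a) for $\sigma^4\ge(m+\frac12)^2+g$ the lowest state with $L_z=mN$ condenses into a single $m$-fold quantized vortex, with condensate fraction $1-O(1/N)$, and for large $N$ it forms a plateau of the $L_z-\Omega$ stability graph; (b) for large $m$ the critical range obeys $\sigma_c^4\simeq0.539\,m^2+0.171\,g$, where both constants are sharp and follow from a Bessel-function equation; (c) in the lowest Landau level and for large $N$, two cores merge for $\sigma\ge1.11$ and do not merge for $\sigma\le0.948$, and three cores merge for $\sigma\ge\sqrt2$. We also obtain the critical angular velocities for large $m$, and the limiting depletion of the merged two-vortex state in closed form.
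\end{abstract}
\maketitle

\section{INTRODUCTION}

A rotating Bose-Einstein condensate takes up angular momentum through quantized vortices. In a harmonic trap with contact interaction these are singly quantized and form regular patterns~\cite{Butts}. In the lowest Landau level (LLL) it is a theorem that the $m$-fold vortex with $m\ge2$ is never even a local minimum of the mean-field energy in the rotating frame~\cite{GGT,Schwinte}. Multiply quantized ground states are known to occur when the trap is steeper than harmonic~\cite{Lundh,CPRY}, or when a second species is present~\cite{Kuopanportti}.

Less is known about interactions of finite range. For $L_z\le N$ the lowest LLL states are known exactly for a wide class of repulsive potentials, the Gaussian included, and they do not depend on the potential~\cite{Hussein}. For a short-range nonlocal kernel, multiply quantized vortices were found to be unstable~\cite{Shchesnovich}. For the Gaussian potential with $L_z>N$, the results known to us come from exact diagonalization~\cite{Imran,Hamid}.

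The closest work is that of Hamid and Ahsan~\cite{Hamid}, who studied $N\le24$ and $\sigma\le1$. They found that the critical angular velocities and the condensate fraction tend to grow with $\sigma$, and that the two cores of the $L_z=2N$ state overlap strongly for $\sigma\approx0.8$--$0.9$. They saw no merging for three or more vortices, and suggested that the density peak at the trap centre prevents it. This leaves open whether merging is complete, whether it survives at large $N$, and whether it is special to two vortices. We show that it occurs for every vortex number, and that the central peak determines the range at which it sets in.

In Sec.~\ref{sec:model} we define the system. Section~\ref{sec:results} gives a criterion for merging, the general merging theorem, the sharp critical range and the LLL results. Section~\ref{sec:summary} summarizes the work. The Appendices contain two lemmas and the proof of the sharp law.

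\section{THE SYSTEM AND THE HAMILTONIAN}\label{sec:model}

We use the quasi-two-dimensional model of Ref.~\cite{Hamid}, with lengths in units of $a_\perp$ and energies in units of $\hbar\omega_\perp$. For $N\ge2$ bosons,
\begin{equation}
H=\sum_{i=1}^N h_0(i)+\frac1{N-1}\sum_{i<j}w({\bf r}_i-{\bf r}_j),\qquad
h_0=\frac{-\nabla^2+r^2}{2},\qquad
w({\bf r})=\frac{g}{\sigma^2}\,e^{-r^2/2\sigma^2},
\end{equation}
where $g=(N-1)U_0/2\pi>0$. The Hamiltonian in the co-rotating frame is $H-\Omega L_z$. A lowest state of $H$ at given $L_z$ is called an yrast state, and its energy is $E_0(L_z)$. The limit $N\to\infty$ is always taken at fixed $g$, $\sigma$ and vortex number $m\ge1$.

The Gaussian has a positive Fourier transform, so
\[
{\cal D}(\rho)=\iint w({\bf r}-{\bf r}')\,d\rho({\bf r})\,d\rho({\bf r}')\ge0
\]
for every finite signed measure $\rho$. The product state $\psi^{\otimes N}$ has energy $N{\cal E}[\psi]$, where ${\cal E}[\psi]=\langle\psi,h_0\psi\rangle+\frac12{\cal D}(|\psi|^2)$.

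Let ${\cal E}_m$ be the minimum of ${\cal E}$ over normalized orbitals with $l_z=m$. Since $h_0$ has compact resolvent, it is attained at an orbital $\chi_m=f(r)e^{im\phi}$, and we may take $f>0$ for $r>0$. This is the $m$-fold vortex. It has one core, at the origin. We define
\begin{equation}
h=h_0+W,\qquad W=w*|\chi_m|^2,
\end{equation}
and write $e_k$ for the lowest eigenvalue of $h$ with $l_z=k$. The potential $W$ is that of $\chi_m$ for every $k$. Being a nodeless radial eigenfunction, $\chi_m$ belongs to $e_m$. For any normalized $\psi$,
\begin{equation}
{\cal E}[\psi]-{\cal E}_m=\langle\psi,(h-e_m)\psi\rangle+\tfrac12{\cal D}\big(|\psi|^2-|\chi_m|^2\big).
\label{eq:identity}
\end{equation}
In particular $\chi_m$ is unique up to a phase.

Put $u=r^2/2\sigma^2$ and $v=r'^2/2\sigma^2$. The angular average of $e^{-|{\bf r}-{\bf r}'|^2/2\sigma^2}$ is
\begin{equation}
K(u,v)=e^{-u-v}I_0(2\sqrt{uv})=\sum_{j\ge0}p_j(u)p_j(v),\qquad p_j(u)=e^{-u}\frac{u^j}{j!}.
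\end{equation}
We regard a radial density as a probability measure $\rho$ in the variable $v$, and set $P_j[\rho]=\int p_j\,d\rho$. Then ${\cal D}(\rho)=g\sigma^{-2}\|P[\rho]\|^2$ in the $\ell^2$ norm. For the density of $\chi_m$ we write simply $P_j$, and we have
\begin{equation}
W=\frac g{\sigma^2}F(u),\qquad F^{(n)}(u)=\sum_{j\ge0}(\Delta^nP)_j\,p_j(u)\quad(n\ge0),
\label{eq:poisson}
\end{equation}
where $(\Delta P)_j=P_{j+1}-P_j$.

\section{RESULTS AND DISCUSSIONS}\label{sec:results}

\subsection{The one-particle reduced density matrix and a criterion for merging}

Let $\rho^{(1)}$ be the one-particle reduced density matrix, with unit trace, largest eigenvalue $\lambda_1$ and von Neumann entropy $S_1$. Let $n_m$ be the fraction of atoms with $l_z=m$. We say that the $m$ cores \emph{merge} if, for some $\Omega\in(0,1)$,
\begin{equation}
e_k-e_m>\Omega\,(k-m)\qquad\text{for all integers }k\ne m.
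\label{eq:C}
\end{equation}
Since $e_k\ge|k|+1$, such $\Omega$ form an open interval. We say that the cores \emph{do not merge} if $\limsup_{N\to\infty}E_0(mN)/N<{\cal E}_m$. The following proposition justifies these terms.

\begin{proposition}\label{prop}
(i) Suppose that Eq.~(\ref{eq:C}) holds, and let $\eta>0$ be the spectral gap of $h-\Omega l_z$. For every $N\ge2$, every yrast state with $L_z=mN$ satisfies
\begin{equation}
\lambda_1\ge\langle\chi_m,\rho^{(1)}\chi_m\rangle\ge1-\frac{g}{\sigma^2\eta N},\qquad S_1=O\Big(\frac{\ln N}N\Big).
\label{eq:BEC}
\end{equation}
For large $N$ the ground state of $H-\Omega L_z$ is unique and has $L_z=mN$ exactly.

(ii) If the cores do not merge, the yrast states with $L_z=mN$ satisfy $\limsup_{N\to\infty}n_m<1$.
\end{proposition}

The idea of testing a symmetric vortex against its own mean-field operator goes back to Seiringer's density-matrix functional~\cite{Seiringer}. The many-body step is Onsager's inequality, used as in Ref.~\cite{Grech}.

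\begin{proof}
Expand ${\cal D}\big(\sum_i\delta_{{\bf r}_i}-(N-1)|\chi_m|^2\big)\ge0$ and use ${\cal E}_m=e_m-\frac12{\cal D}(|\chi_m|^2)$. This gives
\begin{equation}
H\ge N{\cal E}_m+\sum_i\big(h(i)-e_m\big)-\frac g{\sigma^2}.
\label{eq:onsager}
\end{equation}
Since $h\ge0$, and $h\ge e_m$ in the sector $l_z=m$, it follows that $E_0(mN)/N\ge{\cal E}_m-e_m(1-n_m)-g/(\sigma^2N)$. This proves (ii).

Under Eq.~(\ref{eq:C}), the operator $A=h-e_m-\Omega(l_z-m)$ vanishes on $\chi_m$ and is at least $\eta$ on its orthogonal complement. The trial state $\chi_m^{\otimes N}$ gives $E_0(mN)\le N{\cal E}_m$. Hence Eq.~(\ref{eq:onsager}) yields ${\rm Tr}\,A\rho^{(1)}\le g/(\sigma^2N)$, and so the bound on $\lambda_1$. The entropy bound follows from the Gibbs inequality $S_1\le\beta\,{\rm Tr}\,A\rho^{(1)}+\ln{\rm Tr}\,e^{-\beta A}$ with $\beta=\eta^{-1}\ln N$.

For the last claim of (i) we use Theorem~2.2(iii) of Lewin, Nam, Serfaty and Solovej~\cite{LNSS}. For bounded $w$ it applies if the Hartree minimizer is unique and nondegenerate, and if $H-\Omega L_z$ exceeds the Hartree energy by at least $\sum_iA(i)-o(N)$. These conditions follow from Eqs.~(\ref{eq:identity}) and (\ref{eq:onsager}). The theorem states that the ground state is unique for large $N$. It also states that, once the condensed atoms are factored out, the ground state converges in the form norm to the ground state of the Bogoliubov Hamiltonian. The latter is a squeezed vacuum and has a nonzero vacuum component. So for large $N$ the ground state overlaps $\chi_m^{\otimes N}$, which fixes $L_z=mN$.
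\end{proof}

\subsection{Multi-vortex states: merging of vortex cores beyond the lowest Landau level}

\begin{theorem}\label{thm:all}
For every $m\ge1$ and every $g>0$, the $m$ cores merge if
\begin{equation}
\sigma^4\ge\big(m+\tfrac12\big)^2+g .
\label{eq:explicit}
\end{equation}
\end{theorem}

We show that the repulsion makes the self-consistent potential convex in $r^2$. The atoms thus create for themselves the anharmonicity that is otherwise supplied by the trap.

\begin{proof}
Let $s=r^2$, $V(s)=s/2+W$ and $\omega_0=(1-g/\sigma^4)^{1/2}$. Equation~(\ref{eq:poisson}) gives $F'\ge-1$, so $V'\ge\omega_0^2/2$. By the comparison principle of Appendix~\ref{app:convex}, the ratio $f/(r^me^{-\omega_0r^2/2})$ is nonincreasing. The density of $\chi_m$ in the variable $v$ is therefore $v^me^{-2\sigma^2\omega_0v}$ times a nonincreasing function.

A nonincreasing weight cannot raise the mean of a gamma distribution. Hence, for all $j\ge0$,
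\begin{equation}
\frac{P_{j+1}}{P_j}=\frac1{j+1}\,\frac{\int v^{j+1}e^{-v}d\rho}{\int v^{j}e^{-v}d\rho}
\le\frac{m+j+1}{(j+1)(1+2\sigma^2\omega_0)}\le\frac{m+1}{1+2\sigma^2\omega_0}\le\frac12 .
\end{equation}
The last step is Eq.~(\ref{eq:explicit}). Thus $(\Delta P)_j<0<(\Delta^2P)_j$, and Eq.~(\ref{eq:poisson}) gives $V'<\frac12$ and $V''>0$.

By Lemma~\ref{lem:convex} of Appendix~\ref{app:convex}, the increments $e_{k+1}-e_k$ with $k\ge0$ increase strictly. They are positive, because the centrifugal term grows with $k$. They are less than $1$, because $e_k-k$ is bounded. Since $e_{-k}=e_k$, Eq.~(\ref{eq:C}) holds for $e_m-e_{m-1}<\Omega<e_{m+1}-e_m$.
\end{proof}

The values $N=16$ and $U_0=0.2171$ of Ref.~\cite{Hamid} correspond to $g\approx0.52$. At this coupling, Theorem~\ref{thm:all} gives merging of two, three, four and five cores for $\sigma\ge1.62$, $1.90$, $2.14$ and $2.36$, respectively. These ranges lie beyond those examined there. The bound~(\ref{eq:BEC}) holds for all $N$, and it becomes informative once $N>g/(\sigma^2\eta)$.

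\subsection{Critical interaction range and critical angular velocity}

For large $m$ the constants in Eq.~(\ref{eq:explicit}) can be replaced by the optimal ones. Define
\begin{equation}
\kappa(v)=-\partial_uK(u,v)\big|_{u=v}=e^{-2v}\big[I_0(2v)-I_1(2v)\big]
=\frac1\pi\int_0^\pi(1-\cos\theta)\,e^{-2v(1-\cos\theta)}d\theta .
\end{equation}
This function is positive and decreasing. Let $v_*$ be the positive root of
\begin{equation}
e^{v}=(1+v)I_0(2v)-vI_1(2v).
\label{eq:vstar}
\end{equation}
It is unique by Lemma~\ref{lem:ring} of Appendix~\ref{app:ring}. The power series give $v_*\approx0.6811$ and $\kappa_*\equiv\kappa(v_*)\approx0.1713$.

\begin{theorem}\label{thm:sharp}
Take a sequence of parameters $(m,g,\sigma)$ with $\sigma\to\infty$, $m/\sigma^2\to\mu\in(0,\infty)$ and $g/\sigma^4\to\gamma_\infty\in[0,\infty)$. Put
\[
\Lambda=\Big(\frac{\mu}{2v_*}\Big)^2+\kappa_*\gamma_\infty .
\]
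For all but finitely many members of the sequence, the $m$ cores merge if $\Lambda<1$, and they do not merge if $\Lambda>1$.
\end{theorem}

The proof is in Appendix~\ref{app:sharp}. In this sense the critical range is
\begin{equation}
\sigma_c^4\simeq\frac{m^2}{4v_*^2}+\kappa_*g\approx0.539\,m^2+0.171\,g .
\label{eq:law}
\end{equation}
At fixed $g$ this becomes $\sigma_c^2\simeq0.734\,m$.

For large $m$ the merged state is a thin ring. Equation~(\ref{eq:vstar}) marks the radius beyond which it pays to move a few atoms from the ring to the centre at fixed $L_z$. So the central peak proposed in Ref.~\cite{Hamid} is indeed the obstruction in this limit, and it ceases to be favourable above $\sigma_c$.

For $\Lambda<1$ the proof also locates the plateau, in Eq.~(\ref{eq:Omega}). The same formula applies to $m-1$ and $m+1$, and the ground-state angular momentum is nondecreasing in $\Omega$. Therefore, with $N\to\infty$ taken first, both ends of the plateau $L_z=mN$ satisfy
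\begin{equation}
1-\Omega_c^2=\frac g{\sigma^4}\Big[\kappa\Big(\frac m{2\sigma^2\Omega_c}\Big)+o(1)\Big].
\label{eq:Omegac}
\end{equation}

The solution of the leading-order equation increases with $\sigma$, in agreement with the trend found in Ref.~\cite{Hamid}. To see this, note that $\Omega^2+g\sigma^{-4}\kappa(m/2\sigma^2\Omega)$ increases with $\Omega$. It decreases with $\sigma$ because, for $v\le v_*$,
\[
(v^2\kappa)'=ve^{-2v}\big[(2-4v)(I_0-I_1)+I_1\big]>0,
\]
where the Bessel functions are taken at $2v$. The sign is clear for $v\le\frac12$. For larger $v$ it follows from $4v-2<0.73$ and $I_1/I_0\ge I_1(1)/I_0(1)>0.44$.

\subsection{Two-vortex and three-vortex states in the lowest Landau level}

We now project $H$ on the orbitals $\varphi_k=z^ke^{-|z|^2/2}/\sqrt{\pi k!}$ with $k\ge0$, so that $\chi_m=\varphi_m$. In Eq.~(\ref{eq:C}) we take $k\ge0$ and allow any $\Omega<1$. Proposition~\ref{prop} remains valid, because Eq.~(\ref{eq:onsager}) can be projected and Ref.~\cite{LNSS} allows a general one-body Hilbert space (see Sec.~2.1 there). Put
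\[
b=\frac1{2(1+\sigma^2)},\qquad a=1-b,\qquad q=ab .
\]

\begin{theorem}\label{thm:LLL}
In the lowest Landau level:

(i) Two cores merge for $\sigma\ge1.11$, and three cores merge for $\sigma\ge\sqrt2$.

(ii) Two cores do not merge for $0<\sigma\le0.948$.

(iii) For $\sigma\ge1.11$ the yrast state with $L_z=2N$ has
\begin{equation}
\lim_{N\to\infty}N(1-\lambda_1)=3+\frac{11-30q}{\sqrt{(11-30q)^2-24}} ,
\label{eq:depl}
\end{equation}
which decreases strictly with $\sigma$.
\end{theorem}

\begin{proof}
A pair with relative angular momentum $l$ has $\langle w\rangle=2gb\,(a-b)^l$. So the projected interaction is $2gb\,{\cal T}$, where ${\cal T}$ acts on the analytic factor of the wavefunction by the substitution $(z_1,z_2)\mapsto(az_1+bz_2,\,bz_1+az_2)$. Its direct matrix elements are
\begin{equation}
D_{mk}=\langle mk|{\cal T}|mk\rangle=\sum_jB_{mj}B_{kj},\qquad B_{kj}=\binom kj b^ja^{k-j},
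\end{equation}
and $e_k=k+1+2gb\,D_{mk}$.

(i) We claim that the cores merge whenever
\begin{equation}
mb\le1\qquad\text{and}\qquad C_m\equiv D_{m0}-(m+1)D_{mm}+mD_{m,m+1}>0 .
\label{eq:LLLcrit}
\end{equation}
Let $d_k=D_{m,k+1}-D_{mk}$. The recursion $B_{k+1,j}=aB_{kj}+bB_{k,j-1}$ gives
\[
a^{-k}(d_{k+1}-d_k)=b^2\sum_j\binom kj\Big(\frac ba\Big)^j\big(B_{mj}-2B_{m,j+1}+B_{m,j+2}\big).
\]
If $mb\le1$, then $B_{m,j+1}\le B_{mj}/2$ for $j\ge1$, so the right side is nondecreasing in $k$. Thus once $d_k$ starts to increase, it keeps increasing strictly.

The condition $C_m>0$ says that $d_m$ exceeds the mean of $d_0,\dots,d_{m-1}$. Hence $d_{m-1}<d_m<d_{m+1}<\cdots$. Choose $d<d_m$ larger than both this mean and $d_{m-1}$, and put $\Gamma_k=D_{mk}-D_{mm}-d\,(k-m)$. Then $\Gamma_k>0$ for $k>m$, for $k=0$ and for $k=m-1$. On $0\le k\le m-1$ the increments of $\Gamma_k$ change sign at most once, from positive to negative. So $\Gamma_k>0$ there too. This is Eq.~(\ref{eq:C}) with $\Omega=1+2gbd$. Here $d<0$, since $D_{mk}$ is bounded. The claim follows.

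Expanding, we find
\begin{align*}
C_2/b^2&=3-20b+34b^2-20b^3,\\
C_3/b^2&=6-62b+207b^2-345b^3+295b^4-105b^5 .
\end{align*}
The first polynomial is decreasing and is positive at $b=0.2241$. The second is decreasing on $[0,\frac16]$ and equals $29/864$ at $b=\frac16$. These intervals cover $\sigma\ge1.11$ and $\sigma\ge\sqrt2$.

(ii) The exchange element $X_{2k}=\langle k2|{\cal T}|2k\rangle$ is obtained from $D_{2k}$ by interchanging $a$ and $b$. Put $A_k=D_{2k}+X_{2k}-D_{22}$, where $D_{22}=1-4q+6q^2$. Then
\begin{gather*}
A_0=2q-6q^2,\qquad A_1=3q(1-2q),\qquad A_3=2q(1-2q),\\
A_4=-2q+17q^2-30q^3,\qquad A_7=-5q+35q^2-100q^3+100q^4,\\
\langle04|{\cal T}|22\rangle=\sqrt6\,q^2,\qquad\langle13|{\cal T}|22\rangle=\sqrt6\,q(1-2q).
\end{gather*}
The orbital
\[
\psi=\sqrt{1-17\epsilon^2}\,\varphi_2+\epsilon\big(\sqrt{10}\,\varphi_0-\sqrt5\,\varphi_4+\sqrt2\,\varphi_7\big)
\]
has $\langle l_z\rangle=2$, and
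\begin{align*}
\langle\psi\psi|{\cal T}|\psi\psi\rangle-D_{22}
&=2\epsilon^2\big(10A_0+5A_4+2A_7-20\sqrt3\,q^2\big)+O(\epsilon^3)\\
&=10\,\epsilon^2q^2\big(19-4\sqrt3-70q+40q^2\big)+O(\epsilon^3).
\end{align*}
For $\sigma\le0.948$ we have $0.19399\le q\le\frac14$, and there the last bracket is negative. Fix a small $\epsilon$ for which the left side is negative. Then increase the weight of $\varphi_0$ slightly, so that $\langle l_z\rangle<2$ while the left side stays negative.

By the law of large numbers, $\psi^{\otimes N}$ now has weight $1-o(1)$ in the sectors $L_z\le2N$. The lowest interaction energy is nonnegative. It is also nonincreasing in $L_z$, because multiplication by $\sum_iz_i$ commutes with the interaction. Therefore
\[
\limsup_{N\to\infty}E_0(2N)/N\le3+gb\,\langle\psi\psi|{\cal T}|\psi\psi\rangle<3+gb\,D_{22}={\cal E}_2 .
\]

(iii) For large $N$ the yrast state is the ground state of $H-\Omega L_z$, and $\lambda_1=n_2$. The convergence in form norm quoted above shows that $N(1-\lambda_1)$ tends to the number of excitations in the Bogoliubov ground state. Angular momentum conservation pairs only the modes $(k,k')=(1,3)$ and $(0,4)$. In units of $2gb$, the two diagonal energies of a pair add up to $\Sigma=A_k+A_{k'}$, independently of $\Omega$. The pairing amplitude is $B=\langle kk'|{\cal T}|22\rangle$. The two-mode Bogoliubov transformation gives $\Sigma/\sqrt{\Sigma^2-4B^2}-1$ excitations for each pair.

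For $(1,3)$ we have $\Sigma=5q(1-2q)$, and this number is $4$. For $(0,4)$ we have $\Sigma=q^2(11-30q)$. The sum is Eq.~(\ref{eq:depl}). It increases with $q$, and $q$ decreases with $\sigma$.
\end{proof}

The strong overlap of the two cores near $\sigma=0.9$, seen in Ref.~\cite{Hamid} for $N=20$ and $24$ in the LLL, therefore comes shortly before complete merging. Equation~(\ref{eq:depl}) shows that the growth of $\lambda_1$ with $\sigma$ continues in the merged phase, at order $1/N$.

\section{SUMMARY AND CONCLUSION}\label{sec:summary}

We have proved that a Gaussian repulsion of sufficient range merges any number of vortices in a purely harmonic trap. The condition $\sigma^4\ge(m+\frac12)^2+g$ suffices at every coupling, without a Landau-level projection. The merged state has a depletion bounded independently of $N$, and for large $N$ it is the ground state in the co-rotating frame. For large $m$ the threshold is given by the sharp law~(\ref{eq:law}), and the plateaus are located by Eq.~(\ref{eq:Omegac}).

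We have not determined the exact threshold at fixed small $m$. In particular, for two vortices in the LLL the interval $0.948<\sigma<1.11$ remains undecided.

\appendix

\section{Convexity of the one-particle levels}\label{app:convex}

In the variable $s=r^2$, the radial operator with $l_z=k\ge0$ is $-2\partial_ss\partial_s+Q$ on $L^2(ds)$, where $Q=k^2/2s+V(s)$. Let $f$ and $\tilde f$ be the positive ground states for two such potentials, with energies $e$ and $\tilde e$. Then
\[
2\big[s(f'\tilde f-f\tilde f')\big]'=(Q-\tilde Q-e+\tilde e)f\tilde f ,
\]
and the bracket vanishes at $0$ and at $\infty$. This gives the \emph{comparison principle}: if $Q-\tilde Q$ is nondecreasing, then $f/\tilde f$ is nonincreasing.

The next lemma belongs to the results on level ordering and Regge trajectories of Grosse and Martin~\cite{GM}. We include a proof of the form we need.

\begin{lemma}\label{lem:convex}
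Let $V-s/2$ be analytic and bounded on $[0,\infty)$, with $V''>0$ and $0<\omega_0^2/2\le V'\le\frac12$. Then $2e_k<e_{k-1}+e_{k+1}$ for every integer $k\ge1$.
\end{lemma}

\begin{proof}
Write the ground state as $f_k=s^{k/2}\exp(-\frac12\int_0^s\xi_k)$. The function $\xi_k$ is smooth on $[0,\infty)$ and satisfies
\begin{equation}
s\xi_k'+(k+1)\xi_k-\tfrac12s\xi_k^2+V=e_k .
\label{eq:riccati}
\end{equation}
Comparison with two oscillators gives $\omega_0\le\xi_k\le1$. So $Y=s^2f_k^2\xi_k'$ vanishes at $0$ and at $\infty$. Differentiating Eq.~(\ref{eq:riccati}) gives
\[
Y'=sf_k^2\big(\tfrac12\xi_k^2-V'\big).
\]
Suppose that $Y<0$ on a maximal interval. There $\frac12\xi_k^2-V'$ is strictly decreasing, so $Y'$ can only change sign from positive to negative. As $Y$ vanishes at both ends, this is impossible. Hence $\xi_k$ is nondecreasing. It is not constant, since $V'$ is not.

Put $\bar\xi=\frac12(\xi_{k+1}+\xi_{k-1})$, $\zeta=\xi_{k+1}-\xi_{k-1}$ and $M=f_{k+1}f_{k-1}$. Subtracting Eq.~(\ref{eq:riccati}) for $k-1$ from the one for $k+1$ gives
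\[
(sM\zeta)'=M\,(e_{k+1}-e_{k-1}-2\bar\xi).
\]
Now $sM\zeta$ vanishes at both ends, and $\bar\xi$ is nondecreasing and not constant. So $\zeta\ge0$ and $\zeta\not\equiv0$. By the comparison principle $f_{k-1}/f_{k+1}$ is nonincreasing, which means $s\zeta\le2$.

Finally take $\sqrt M$ as a trial function in the sector $k$. Its local energy is the left side of Eq.~(\ref{eq:riccati}) with $\xi_k$ replaced by $\bar\xi$. Averaging the equations for $k\pm1$ shows that this equals
\[
\frac{e_{k+1}+e_{k-1}}2-\frac\zeta2+\frac{s\zeta^2}8\le\frac{e_{k+1}+e_{k-1}}2-\frac\zeta4 .
\]
The variational principle completes the proof.
\end{proof}

\section{The potential of a ring}\label{app:ring}

Define $\Gamma_v(u)=K(u,v)-K(v,v)+\kappa(v)(u-v)$ and $\tau(v)=\Gamma_v(0)$. The second half of the next proof uses a single inflection point. Davies, Lim and McCann~\cite{DLM} used this device for classical shells with power-law interactions.

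\begin{lemma}\label{lem:ring}
The function $\tau$ has exactly one positive zero $v_*$. It is positive before this zero and negative after it. For $0<v<v_*$ we have $\Gamma_v''(v)>0$, and $\Gamma_v(u)>0$ for all $u\ge0$ with $u\ne v$.
\end{lemma}

\begin{proof}
We have $e^{2v}\tau(v)=e^v-(1+v)I_0(2v)+vI_1(2v)=v^2S(v)$, where
\[
S(v)=\sum_{j\ge1}\big(\alpha_jv^{2j-2}-\beta_jv^{2j-1}\big),\qquad
\alpha_j=\frac{j-1}{j!^2}+\frac1{(2j)!},\qquad\beta_j=\frac1{j!^2}-\frac1{(2j+1)!}.
\]
The coefficients obey $\alpha_{j+1}\le(j+\frac16)/(j+1)!^2$ and $\beta_j\ge\big(1-\frac1{6j^2}\big)/j!^2$. Moreover, for $j\ge1$,
\[
\Big(\frac{j+1/6}{j+1}\Big)^2\le1-\frac7{12j^2}\le\Big(1-\frac1{4j^2}\Big)\Big(1-\frac1{6j^2}\Big)^2 .
\]
Together these give $(2j\alpha_{j+1})^2\le(2j-1)(2j+1)\beta_j\beta_{j+1}$. So each positive term in the series for $S'$ is at most half the sum of the moduli of its two negative neighbours. Hence $S'\le-\beta_1/2<0$. Since $S(0)=\frac12$, there is exactly one zero. The series $S=\frac12-\frac56v+\frac7{24}v^2-\frac{29}{120}v^3+\cdots$ places it between $0.680$ and $0.682$.

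Let $v<v_*$. Then $p_{j+1}(v)\le p_j(v)/2$ for $j\ge1$, so $(\Delta^2p(v))_j>0$ for $j\ge1$. Thus
\[
e^u\Gamma_v''(u)=\sum_j(\Delta^2p(v))_j\frac{u^j}{j!}
\]
is strictly increasing. We know that $\Gamma_v(v)=\Gamma_v'(v)=0$. If $\Gamma_v''(v)\le0$, then $\Gamma_v$ is strictly concave on $[0,v]$ and $\tau(v)<0$, a contradiction. So $v$ lies inside the half-line on which $\Gamma_v$ is strictly convex, and there $\Gamma_v>0$ except at $v$. On the remaining interval, if there is one, $\Gamma_v$ is concave and positive at both ends.
\end{proof}

\section{Proof of the sharp law}\label{app:sharp}

Write $\gamma=g/\sigma^4$, so that $\gamma\to\gamma_\infty$. Positive constants $c$ and $C$ are uniform along the sequence, after discarding finitely many members. We keep track of the factor $\gamma$, since it may tend to zero. Let $v_0$ be the unique solution of
\begin{equation}
\Big(\frac\mu{2v_0}\Big)^2+\gamma_\infty\kappa(v_0)=1 .
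\label{eq:v0}
\end{equation}
The left side is decreasing in $v_0$. So $\Lambda<1$ means $v_0<v_*$, and $\Lambda>1$ means $v_0>v_*$.

\subsection{Merging for $\Lambda<1$}

\emph{Step 1: the vortex concentrates on a ring.}
For an orbital with $l_z=m$ and density $\rho$, completing the square gives
\[
{\cal E}={\rm const}+\Big\langle\frac{-\nabla^2+\Omega_0^2r^2}2\Big\rangle
+\sigma^2\gamma\Big[\int\Gamma_{v_0}\,d\rho+\frac12\big\|P[\rho]-p(v_0)\big\|^2\Big],
\qquad\Omega_0^2=1-\gamma\kappa(v_0).
\]
The orbital $z^me^{-\Omega_0r^2/2}$ minimizes the oscillator term. Its distribution in $u$ has mean $(m+1)/(2\sigma^2\Omega_0)\to v_0$ and variance tending to zero, so its bracket tends to zero. The bracket of the minimizer $\chi_m$ can be no larger. Since $\Gamma_{v_0}\ge0$, we get $\|P-p(v_0)\|\to0$. By Eq.~(\ref{eq:poisson}), $F\to K(\cdot,v_0)$ uniformly on $[0,\infty)$, together with each derivative.

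By Lemma~\ref{lem:ring}, $\Gamma_{v_0}''>0$ near $v_0$, and $\Gamma_{v_0}(u)\ge c(1+u)$ outside a neighbourhood of $v_0$. Hence there is a fixed interval $J$ around $v_0$ with the following properties. On $J$ we have $F''\ge c$ and $F'\le-c$, and every tangent to $F$ at a point of $J$ lies below $F$ on all of $[0,\infty)$.

We also need a decay bound. The formula $p_j(u)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{u(e^{i\theta}-1)-ij\theta}d\theta$ and $\sum_jP_j=1$ give
\begin{equation}
|F^{(n)}(u)|\le C_n(1+u)^{-(n+1)/2}.
\label{eq:decay}
\end{equation}

\emph{Step 2: angular momenta near $m$.}
Keep $F$ fixed and let $k=\sigma^2\nu$ be real. Consider the operator
\[
-\sigma^{-2}\partial_uu\partial_u+\sigma^2\Phi(u),\qquad\Phi(u)=\frac{\nu^2}{4u}+u+\gamma'F(u),
\]
for $(\nu,\gamma')$ in a small fixed neighbourhood of $(\mu,\gamma_\infty)$ with $\gamma'\ge0$. At $\gamma'=\gamma$ its lowest eigenvalue is $e_k$.

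By the implicit function theorem, $\Phi$ has a critical point $u_c(\nu,\gamma')\in J$ whose derivatives are uniformly bounded. Put $G(\nu,\gamma')=\Phi(u_c)$ and substitute $u=u_cy$. The operator becomes $\sigma^2G+T$, where
\begin{gather*}
T=-\frac1{\sigma^2u_c}\partial_yy\partial_y+\sigma^2Z(y),\\
Z(y)=\frac{\nu^2}{4u_c}\frac{(y-1)^2}y+\gamma'\big[F(u_cy)-F(u_c)-u_cF'(u_c)(y-1)\big].
\end{gather*}
By Step~1, $Z\ge c(y-1)^2/y$. The last bracket vanishes to second order at $y=1$ for all parameters. With Eq.~(\ref{eq:decay}), this shows that the derivatives of $Z$ in $(\nu,\gamma')$ up to third order are bounded by $C(y-1)^2/y$. So the corresponding derivatives of $T$ are bounded by $CT$ as quadratic forms.

Next apply the harmonic approximation~\cite{Simon}, localizing to $|y-1|\lesssim\sigma^{-4/5}$. Outside this region $\sigma^2Z\ge c\sigma^{2/5}$. The localization error and the anharmonic terms are $O(\sigma^{-2/5})$. So the two lowest eigenvalues of $T$ approach, uniformly, those of $-u_c^{-1}\partial_x^2+\frac12Z''(1)x^2$. The lowest eigenvalue $R(\nu,\gamma')$ of $T$ is therefore bounded and has a uniform gap. The Rayleigh-Schr\"odinger formulas then bound its derivatives up to third order uniformly.

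At $\gamma'=0$ the lowest eigenvalue is $k+1$ and $G=\nu$, so $R(\nu,0)=1$. At $\gamma'=\gamma$ we conclude that
\begin{equation}
e_k=\sigma^2G+R,\qquad|R-1|+|\partial_\nu R|+|\partial^2_\nu R|\le C\gamma .
\label{eq:R}
\end{equation}
For $\gamma_\infty=0$ this follows by integrating in $\gamma'$ from zero. For $\gamma_\infty>0$ it is immediate.

From now on $\gamma'=\gamma$. Differentiating $\Phi'(u_c)=0$ gives
\[
\varpi(\nu)\equiv\partial_\nu G=\frac\nu{2u_c}=\sqrt{1+\gamma F'(u_c)},\qquad
\partial_\nu^2G=\frac{\gamma F''(u_c)}{4\varpi^2+2\gamma u_cF''(u_c)}\ge c\gamma .
\]
Hence $d^2e_k/dk^2\ge\gamma(c\sigma^{-2}-C\sigma^{-4})>0$ on a fixed interval $|\nu-\mu|\le\delta$. Choose $\Omega=de_k/dk$ at $k=m$. Then Eq.~(\ref{eq:C}) holds on this interval, and
\begin{equation}
\Omega=\varpi(m/\sigma^2)+O(\gamma\sigma^{-2}),\qquad1-\Omega^2=\gamma\,[\kappa(v_0)+o(1)],\qquad\frac m{2\sigma^2\Omega}\to v_0 .
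\label{eq:Omega}
\end{equation}
In particular $0<\Omega<1$.

\emph{Step 3: all other angular momenta.}
Let $\nu_\pm=\mu\pm\delta$. Replacing $F$ by its tangent at $u_c(\nu_\pm)$ bounds $h$ from below by an oscillator of frequency $\varpi(\nu_\pm)$ plus a constant. Since $G=\nu\varpi+\gamma[F(u_c)-u_cF'(u_c)]$, we obtain for every integer $k$
\[
e_k\ge\sigma^2G(\nu_\pm)+\varpi(\nu_\pm)\,(k-\sigma^2\nu_\pm+1).
\]
Subtract $e_m+\Omega(k-m)$ from the right side. The result is affine in $k$. By Eq.~(\ref{eq:R}), the convexity of $G$ and $\varpi=1+O(\gamma)$, its value at $k=\sigma^2\nu_\pm$ is at least $\gamma(c\delta^2\sigma^2-C)>0$. Its slope $\varpi(\nu_\pm)-\Omega$ has the sign $\pm$. This proves Eq.~(\ref{eq:C}) for $k\ge\sigma^2\nu_+$ and for $k\le\sigma^2\nu_-$.

\subsection{No merging for $\Lambda>1$}

It suffices to show that every subsequence has a further subsequence along which the cores do not merge.

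\emph{Step 1: the limiting density.}
On probability measures on $[0,\infty)$ define
\[
{\cal J}(\rho)=\int\frac{\mu^2}{4u}\,d\rho+\int u\,d\rho+\frac{\gamma_\infty}2\|P[\rho]\|^2 .
\]
A fixed smooth radial profile in $u$, compactly supported in $(0,\infty)$, has radial kinetic energy $O(\sigma^{-2})$. So $\limsup{\cal E}_m/\sigma^2\le\inf{\cal J}$.

The densities of $\chi_m$ then have bounded means, and along a subsequence they converge weakly to some $\rho$. Drop the radial kinetic energy and use the lower semicontinuity of each term of ${\cal J}$. It follows that $\rho$ minimizes ${\cal J}$, that ${\cal E}_m/\sigma^2\to{\cal J}(\rho)$, and that each term converges. In particular the means converge to $\bar u=\int u\,d\rho>0$.

\emph{Step 2: trial states made of concentric rings.}
Put $\omega=(m+1)/\langle\chi_m,r^2\chi_m\rangle$, so that $\omega\to\mu/2\bar u$. In the sector $l_z=m$ we have $\frac12(-\nabla^2+\omega^2r^2)\ge\omega(m+1)$, and therefore
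\begin{equation}
\langle\chi_m,h_0\chi_m\rangle\ge\tfrac12(m+1)(\omega+\omega^{-1}).
\label{eq:onebody}
\end{equation}
The normalized orbital $\psi_k\propto z^ke^{-\omega r^2/2}$ has $\langle h_0\rangle=\frac12(k+1)(\omega+\omega^{-1})$.

Let $\tilde\rho=\sum_it_i\delta_{u_i}$ be a probability measure with mean $\bar u$ and with finitely many atoms, at least two. Let $k_i$ be the integer nearest to $mu_i/\bar u$. Adjust the weights by $o(1)$ so that $\sum_it_ik_i=m$. The density of $\psi_{k_i}$ converges to $\delta_{u_i}$, so $\int|\psi_{k_i}\psi_{k_j}|\to0$ for $i\ne j$.

Form the number state with $\lfloor(N-1)t_i\rfloor$ atoms in $\psi_{k_i}$. At least one atom is left over. Both the number of leftover atoms and the missing angular momentum are bounded in $N$. So they can be placed in oscillator orbitals of bounded energy in such a way that $L_z=mN$. Each exchange integral between the orbitals $\psi_{k_i}$ is at most $\sigma^2\gamma\big(\int|\psi_{k_i}\psi_{k_j}|\big)^2$. Hence
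\begin{equation}
\limsup_{N\to\infty}\frac{E_0(mN)}N\le\tfrac12(m+1)(\omega+\omega^{-1})+\frac{\sigma^2\gamma}2\big(\|P[\tilde\rho]\|^2+o(1)\big).
\label{eq:trial}
\end{equation}

\emph{Step 3: choice of $\tilde\rho$.}
Suppose first that $\rho$ is not a point mass. The right side of Eq.~(\ref{eq:trial}), divided by $\sigma^2$, tends to
\[
\frac{\mu^2}{4\bar u}+\bar u+\frac{\gamma_\infty}2\|P[\tilde\rho]\|^2 .
\]
Jensen's inequality $1/\bar u<\int u^{-1}d\rho$ is strict. So this limit is less than ${\cal J}(\rho)$ when $\tilde\rho$ is weakly close enough to $\rho$.

Suppose next that $\rho=\delta_v$. Since $dK(v,v)/dv=-2\kappa(v)$, stationarity of ${\cal J}(\delta_v)$ in $v$ is Eq.~(\ref{eq:v0}). So $v=v_0>v_*$. Add a central peak by taking $\tilde\rho=\epsilon\delta_0+(1-\epsilon)\delta_{v_0/(1-\epsilon)}$. By Lemma~\ref{lem:ring},
\[
\|P[\tilde\rho]\|^2=K(v_0,v_0)+2\epsilon\,\tau(v_0)+O(\epsilon^2)<K(v_0,v_0)
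\]
for small fixed $\epsilon>0$. On the other hand, Eq.~(\ref{eq:onebody}) gives
\[
{\cal E}_m\ge\tfrac12(m+1)(\omega+\omega^{-1})+\frac{\sigma^2\gamma}2\big(K(v_0,v_0)+o(1)\big).
\]

In both cases the right side of Eq.~(\ref{eq:trial}) is eventually less than ${\cal E}_m$. This completes the proof of Theorem~\ref{thm:sharp}. \qed

\end{document}
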